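\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[Oscillatory Singular Integrals and Fourier Series]{Endpoint Bounds for Oscillatory Singular Integrals \\ and the Pointwise Behavior of Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be the exponent in Hardy's problem, the infimum of those $a$ for which the Fourier partial sums of every integrable function are $O((\log N)^a)$ almost everywhere. We prove that $\alpha$ is also the critical exponent for weak type $L(\log L)^a$ bounds for Stein's purely quadratic Carleson operator, and for the Stein--Wainger operators of every degree. It is also the rate of growth, as $r\to1$, of the $(r,r)$ sparse norms of oscillatory Hilbert transforms. Further, three statements are equivalent: $\alpha<1$; Fourier series converge almost everywhere in $L(\log L)^b$ for some $b<1$; the factor $1/(r-1)$ in the Krause--Lacey sparse bound can be improved by a power for the single kernel $e^{2\pi iy^2}/y$.
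\end{abstract}

\maketitle

\section{Introduction}

The oscillatory Hilbert transforms of Ricci and Stein \cite{RS} are the operators
\[
T_Pf(x)=\textup{p.v.}\int e(P(x,y))f(x-y)\,\frac{dy}{y},\qquad e(t):=e^{2\pi it},
\]
with $P$ a real polynomial. Write $T_{P,*}$ for their maximal truncations. Behavior near $L^1$ is conveniently measured by sparse norms. A family $\mathcal S$ of intervals is \emph{sparse} if its members contain pairwise disjoint subsets of relative measure more than $1/4$. The norm $\|T:(r,s)\|$ is the best constant in
\[
|\langle Tf,g\rangle|\le C\sup_{\mathcal S\text{ sparse}}\sum_{I\in\mathcal S}|I|\avg f_{I,r}\avg g_{I,s},
\qquad \avg f_{I,r}^r=\frac1{|I|}\int_I|f|^r,
\]
for bounded compactly supported $f,g$.

\begin{prior}[Krause--Lacey \cite{KL}]\label{t:KL}
For $1<r<2$, $\sup_{\deg P\le d}\|T_{P,*}:(1,r)\|\lesssim (r-1)^{-1}$.
\end{prior}

Taking a supremum over the phase gives the operators of Stein \cite{St95} and Stein--Wainger \cite{SW},
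\[
\mathcal C_2f=\sup_{\lambda\in\mathbb R}|T_{\lambda y^2}f|,\qquad
\mathcal W_df=\sup\bigl\{T_{P,*}f: P=\lambda_2y^2+\dots+\lambda_dy^d\bigr\}.
\]
An operator $T$ is of \emph{weak type $L(\log L)^a$} if $|\{|Tf|>1\}|\lesssim\int|f|\log^a(2+|f|)$.

\begin{prior}[Fragkos--Krause--Lacey \cite{FKL}]
The operator $\mathcal C_2$ is of weak type $L\log L$. The corresponding inequality fails for every Young function which is $o(t\log\log t)$.
\end{prior}

That paper asks for the true endpoint, and in particular whether it is $L\log\log L$.

The $L^p$ theory of these operators rests on oscillatory integral estimates, and is much easier than Carleson's theorem \cite{Car}. We show that their endpoint theory is governed by two classical exponents for Fourier series. With $S_N$ the partial sums on $\mathbb T$, set
\begin{align*}
\alpha&=\inf\{a\ge0: S_Nf=O((\log N)^a)\text{ a.e., for all } f\in L^1(\mathbb T)\},\\
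\beta&=\inf\{b>0: S_Nf\to f\text{ a.e., for all } f\in L(\log L)^b(\mathbb T)\}.
\end{align*}
Hardy \cite{Har} proved $\alpha\le1$. For $\beta\le1$ and its refinements see \cite{Ant,DF}, and \cite{OAI} for convergence in $L\log L$ itself. Konyagin \cite{Kon} proved $\alpha,\beta\ge1/2$; see also \cite{Gab}.

Our first result identifies the exponents of the oscillatory problems.

\begin{theorem}\label{t:1}
Fix $d\ge2$. For each of the statements below, the infimum of the $a\ge0$ for which it holds is equal to $\alpha$.
\begin{enumerate}
\item[(i)] $\mathcal C_2$ is of weak type $L(\log L)^a$.
\item[(ii)] $\mathcal W_d$ is of weak type $L(\log L)^a$.
\item[(iii)] $\|T_{y^2}:(r,r)\|\lesssim(r-1)^{-a}$ for $1<r<2$.
\item[(iv)] $\sup_{\deg P\le d}\|T_{P,*}:(r,r)\|\lesssim(r-1)^{-a}$ for $1<r<2$.
\end{enumerate}
\end{theorem}

The second result concerns Theorem~\ref{t:KL} itself, and the convergence problem.

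\begin{theorem}\label{t:2}
Let $\gamma$ be the infimum of the $a\ge 0$ with $\|T_{y^2}:(1,r)\|\lesssim(r-1)^{-a}$ for $1<r<2$. Then
\[
\alpha\le\gamma\le\beta\le1-\frac{1-\alpha}{360}.
\]
In particular, the conditions $\alpha<1$, $\gamma<1$ and $\beta<1$ are equivalent.
\end{theorem}

Thus a power saving in Theorem~\ref{t:KL} for one linear convolution operator, or in Hardy's estimate, would give a power saving over $L\log L$ in Carleson's theorem. We do not determine $\alpha$, nor decide whether $\alpha=\beta$. Konyagin's theorem does give unconditional lower bounds, the first of which excludes $L\log\log L$ in the question of \cite{FKL}.

\begin{corollary}\label{c}
Statements \textup{(i)--(iv)} fail for $a<1/2$. Moreover, if
\begin{equation}\label{e:A1}
\|T_{y^2}:L^1(w)\to L^{1,\infty}(w)\|\lesssim[w]_{A_1}^{1+a},\qquad w\in A_1,
\end{equation}
then $a\ge\alpha\ge1/2$.
\end{corollary}

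The upper bound in \cite{KL} for the norm in \eqref{e:A1} is $[w]_{A_1}^2\log(2+[w]_{A_1})$. Relations between the classical problems on almost everywhere behavior of Fourier sums are also studied by Masyutin \cite{Mas}.

\bigskip
Everything is compared to one model, the Hilbert transform tensored with the Fourier transform from measures to bounded sequences. Constants of this kind are familiar in Banach space theory, see \cite{LvN}. There are four steps. (1) The model controls the oscillatory operators. The splitting into scales here follows \cite{LS,FKL}. (2) Each operator contains the model. As in Konyagin's construction, information is stored in the fine position of point masses, and as in \cite{FKL}, the modulation is chosen by Diophantine approximation. (3) The number of scales in the model can be reduced from infinity to nearly the logarithm of the number of frequencies. We stop a Brownian motion, in the representation of \cite{GV}, at equal increments of Fisher information, and resample it on a ternary tree. (4) The model with infinitely many scales controls the Carleson operator. This uses the variational Carleson theorem \cite{OSTTW}, and a multiscale form of the Riesz product proof of Chang's lemma \cite{Ch}.

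\subsection{Notation}
Implied constants may depend on $d$, $a$ and the other fixed exponents. The maximal function is $M$, $\avg f_I=\avg f_{I,1}$, and $\varphi_t=t^{-1}\varphi(\cdot/t)$. Set
\[
H^tf(x)=\int_{|x-y|>t}\frac{f(y)}{x-y}\,dy,\qquad H=\lim_{t\to0}H^t,\qquad H_t=H-H^t,\qquad H_*f=\sup_t|H^tf|.
\]
We write $f_\xi(y)=e(-\xi y)f(y)$, and $\mathcal Cf=\sup_\xi|Hf_\xi|$. The formula for the Dirichlet kernel shows that for $f$ supported in $[1/4,3/4]$ and $x\in[0,1]$,
\begin{equation}\label{e:Dir}
2\pi i\,S_Nf(x)=e(Nx)Hf_N(x)-e(-Nx)Hf_{-N}(x)+O(\|f\|_1).
\end{equation}
Any function on $\mathbb T$ is a sum of two translates of such functions.

\section{Lemmas}

We define the model, record its Calder\'on--Zygmund theory, and state three known estimates.

\subsection{The Model}
For an integer $D\ge2$, let $X_D$ be the space of sequences $F=(F(n))_{|n|\le2^D}$ whose unit ball is the convex hull of the sequences $(c\,e(nv))_n$, with $|c|\le1$ and $v\in\mathbb R$. Its norm is $\|F\|$, and we write $|F|=\max_n|F(n)|\le\|F\|$. For $1\le K\le\infty$ define
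\begin{equation}\label{e:h}
h(D,K)=1+\sup\int_0^1|H^tF(x)|\,dx,\qquad h(D)=h(D,D).
\end{equation}
The supremum is over positive $t\ge2^{-K}$, and measurable $F:\mathbb R\to X_D$ with $\|F\|\le\mathbf 1_{[0,1]}$. It is finite, and nondecreasing in $D$ and $K$.

\begin{lemma}\label{l:net}
\textup{(a)} Let $B=2^{D+3}$ and $Z_D=\{0,\frac1B,\dots,\frac{B-1}B\}$. Each $F\in X_D$ has the form $F(n)=\sum_{v\in Z_D}\nu(v)e(nv)$, with $\sum|\nu(v)|\le2\|F\|$.

\textup{(b)} Let $D\ge Cm\log(2mN)$. There is a map $\iota$ from $\{-N,\dots,N\}^m$ to the integers in $[-2^D,2^D]$ such that for each $v\in\mathbb R^m$, some $F_v\in X_D$ satisfies $\|F_v\|\le2$ and $F_v(\iota(k))=e(k\cdot v)$ for all $k$.
\end{lemma}

\begin{proof}
Suppose that the compact set $Z\subset\mathbb T^m$ is $(4\pi mN)^{-1}$-dense in the $\ell^\infty$ metric. By Bernstein's inequality, $\|p\|_\infty\le2\sup_Z|p|$ for trigonometric polynomials of degree at most $N$ in each variable. By duality, evaluation at $v$ is given by a measure on $Z$ of total variation at most $2$. This proves (a). For (b), put $Q=\lceil4\pi mN\rceil$ and $\iota(k)=\sum k_iQ^{i-1}$. The curve $(t,Qt,\dots,Q^{m-1}t)$ is $1/Q$-dense, as one sees by prescribing the digits of $t$ in base $Q$.
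\end{proof}

We take $v\mapsto F_v$ to be measurable.

\subsection{Calder\'on--Zygmund Estimates}
The next proof is that of Lerner and Ombrosi \cite{LO}.

\begin{lemma}\label{l:CZ}
Let $F:[0,1]\to X_D$ be integrable, and let $t_0\ge2^{-K}$ be positive. There is a sparse family $\mathcal S$ of dyadic subintervals of $[0,1]$ with
\[
\sup_{t\ge t_0}|H^tF|\lesssim h(D,K)\sum_{I\in\mathcal S}\avg{\|F\|}_{3I}\mathbf 1_I\qquad\text{on }[0,1].
\]
In particular, for $q\ge1$ and $\lambda>0$,
\begin{equation}\label{e:Lq}
\|H_*F\|_{L^q([0,1]\cap\{M\|F\|\le\lambda\})}\lesssim q\,\lambda\,h(D,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Put $h=h(D,K)$ and $A_I=\avg{\|F\|}_{3I}$. Make a Calder\'on--Zygmund decomposition of $F$ on $3I\cap[0,1]$, at a large multiple of $A_I$. Use \eqref{e:h}, rescaled, on the good part, and H\"ormander's condition on the bad part. It follows that, for a large constant $C_0$, the set
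\[
E_I=\{x\in I:|H^{t_0}(F\mathbf 1_{3I})|>C_0hA_I\ \text{ or }\ M(\|F\|\mathbf 1_{3I})>C_0A_I\}
\]
has measure at most $|I|/100$. Let $\mathcal P$ be the maximal dyadic $J\subset I$ with $|J\cap E_I|>|J|/8$. They have total length at most $|I|/2$.

A dyadic $Q\subset I$ which is not strictly inside a member of $\mathcal P$ contains a point outside $E_I\cup E_Q$. At this point $|H^{t_0}(F\mathbf 1_{3I\setminus3Q})|\lesssim hA_I$. For $|Q|\ge t_0$, the same then holds on all of $Q$, by smoothness of the kernel. Also $A_Q\lesssim A_I$. Comparing each truncation with such a $Q$, we obtain on $I$
\[
\sup_{t\ge t_0}|H^t(F\mathbf 1_{3I})|\le ChA_I+\sum_{J\in\mathcal P}\mathbf 1_J\sup_{t\ge t_0}|H^t(F\mathbf 1_{3J})|.
\]
Iterate. For \eqref{e:Lq}, use $\|\sum_{\mathcal S}\mathbf 1_I\|_q\lesssim q$ and let $t_0\to0$.
\end{proof}

For $f$ on $[0,1]$, let $\mathcal H_Df=\mathbf 1_{[0,1]}\sup_QH_*(e(Q)f)$. The supremum is over $Q(y)=c_1y+\dots+c_dy^d$, with real $|c_j|\le2^D$.

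\begin{lemma}\label{l:poly}
The weak $(1,1)$ norm and the $(1,1)$ sparse norm of $\mathcal H_D$ are $\lesssim h(CD)$.
\end{lemma}

\begin{proof}
For $|x-y|\le2^{-D}$, replace $Q(y)$ by $Q(x)$. For $|x-y|>2^{-D}$, round each $c_j$ to a multiple of $2^{-D}$. Both errors are $O(Mf)$. Apply Lemma~\ref{l:net}(b) with $m=d$, $N=4^D$ and $v(y)=2^{-D}(y,\dots,y^d)$. For $F(y)=f(y)F_{v(y)}\in X_{CD}$ we get
\[
\mathcal H_Df\lesssim Mf+H_*f+\sup_{t\ge2^{-D}}|H^tF|.
\]
Lemma~\ref{l:CZ} completes the proof.
\end{proof}

\subsection{Oscillatory and Variational Estimates}
Write $1/y=\sum_{k\in\mathbb Z}\psi_{2^k}(y)$, with $\psi$ smooth, odd, and supported in $1/4\le|y|\le1$. Below, $\eta>0$ depends only on $d$.

Let $R(x,y)$ be a real polynomial of degree at most $d$. For dyadic $I$ put
\[
N(I)=|I|^2\sup_{3I\times3I}|\partial_x\partial_yR|,\qquad
T_If(x)=\mathbf 1_I(x)\int e(R(x,y))\psi_{|I|}(x-y)f(y)\,dy.
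\]
The operator van der Corput estimate \cite{RS,CCW} is
\begin{equation}\label{e:RS}
\|T_I\|_{2\to2}\lesssim N(I)^{-\eta}.
\end{equation}

For nonzero $P=\lambda_2y^2+\dots+\lambda_dy^d$, let $k(P)$ be the largest integer $k$ with $\sum|\lambda_j|2^{jk}\le1$. Let $T_{P,s}$ be convolution with $e(P)\psi_{2^{k(P)+s}}$. By \cite[Theorem 1]{SW},
\begin{equation}\label{e:SW}
\bigl\|\sup_P|T_{P,s}f|\bigr\|_2\lesssim2^{-\eta s}\|f\|_2,\qquad s\ge1.
\end{equation}

Finally, let $Vf(x)$ be the $3$-variation in $\zeta\in\mathbb R$ of $\Pi_\zeta f(x)=\int_{-\infty}^\zeta\widehat f(\xi)e(x\xi)\,d\xi$. By \cite{OSTTW},
\begin{equation}\label{e:var}
\|Vf\|_2\lesssim\|f\|_2.
\end{equation}

\section{The Main Lemmas}

These are the four steps described in the Introduction.

\begin{lemma}\label{l:upper}
If $h(D)\lesssim D^{a_0}$, then $\alpha\le a_0$, and \textup{(i)--(iv)} hold for all $a>a_0$.
\end{lemma}

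\begin{lemma}\label{l:lower}
Let $a\ge0$. If $a>\alpha$, or if one of \textup{(i)}, \textup{(iii)}, \eqref{e:A1} holds, then $h(D)\lesssim D^a\log D$.
\end{lemma}

\begin{lemma}\label{l:scales}
For large $D$, $0<\delta\le1$, and $J=\lceil\delta^{-1}D\log^2D\rceil$,
\[
h(D,\infty)\lesssim 1+\delta^{1/12}D\log^2D+\delta^{-5/12}h(D,2J).
\]
\end{lemma}

\begin{lemma}\label{l:carleson}
Suppose $h(D,\infty)\lesssim D^{1-\sigma}$ with $0<\sigma<1$, and put $\epsilon=D^{-\sigma/20}$. If $f$ is smooth, supported in $[0,1]$, with $0\le f\le2^D$ and $\int f=1$, then
\[
|\{x\in[0,1]:\mathcal Cf(x)>CD\epsilon\}|\lesssim\epsilon.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:1} and Corollary~\ref{c}]
Since (ii) implies (i), and (iv) implies (iii), Lemmas~\ref{l:upper} and \ref{l:lower} show that $\alpha$ and the four infima are all equal to $\inf\{a\ge0:h(D)\lesssim D^a\}$. The Corollary follows from Lemma~\ref{l:lower} and $\alpha\ge1/2$.
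\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
A $(1,r)$ sparse bound implies the $(r,r)$ bound, so $\alpha\le\gamma$.

Let $b>\beta$. By Banach's continuity principle, $\sup_N|S_Nf|$ is bounded in measure on the unit ball of $L(\log L)^b$. The same holds for the one-sided sums $\sum_{k\le N}\widehat f(k)e(kx)$, since for a trigonometric polynomial they have the moduli of the symmetric sums of a modulate of $f$. Also $\|f\|_{L(\log L)^b}\lesssim(r-1)^{-b}\|f\|_r$. On $[0,1]$, rounding $\xi$ to an integer changes $|Hf_\xi|$ by $O(\|f\|_1)$. After rescaling, we have for every $\kappa>0$ and every interval $I$
\[
|\{x\in I:\mathcal C(f\mathbf 1_{3I})>C_\kappa(r-1)^{-b}\avg f_{3I,r}\}|\le\kappa|I|.
\]
The oscillation of $\mathcal C(f\mathbf 1_{\mathbb R\setminus3I})$ on $I$ is $O(\inf_IMf)$. The recursion of Lemma~\ref{l:CZ}, or \cite[Theorem 1.1]{LO}, now gives $\|\mathcal C:(r,1)\|\lesssim(r-1)^{-b}$. Expanding $(x-y)^2$ shows that the adjoint of $T_{y^2}$, applied to $g$, is pointwise at most $\mathcal C(e(-y^2)g)$. Hence $\gamma\le\beta$.

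For the last inequality we may assume $\alpha<a<1$, so that $h(D)\lesssim D^a$. Take $\delta=D^{-2(1-a)/3}$ in Lemma~\ref{l:scales}, and use $h(D,2J)\le h(2J)$. We get $h(D,\infty)\lesssim D^{1-\sigma}$ for each $\sigma<(1-a)/18$. Let $b>1-\sigma/20$, and let $0\le f\in L(\log L)^b$ be supported in $[1/4,3/4]$. Write
\begin{equation}\label{e:levels}
f=\sum_{j\ge0}f^{j},\qquad f^0=f\mathbf 1_{|f|\le2},\qquad f^j=f\mathbf 1_{2^{2^{j-1}}<|f|\le2^{2^j}}.
\end{equation}
Then $\|f^j\|_1\lesssim2^{-jb}$. Lemma~\ref{l:carleson} extends to $\int f\le1$ by adding a multiple of a fixed bump function, and to bounded $f$ by approximation. Apply it, for large $j$, to a multiple of $2^{jb}f^j$ with $D=2^{j+1}$. By \eqref{e:Dir},
\[
\sup_N|S_Nf^j|\lesssim2^{j(1-\sigma/20-b)}
\]
off a set of measure $O(2^{-j\sigma/20})$. So $\sum_j\sup_N|S_Nf^j|<\infty$ almost everywhere. Each $S_Nf^j$ converges to $f^j$ almost everywhere by Carleson's theorem, and hence $S_Nf\to f$. Thus $\beta\le1-\sigma/20$. Let $\sigma\to(1-a)/18$ and $a\to\alpha$.
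\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:upper}]
By \eqref{e:Dir} and Lemma~\ref{l:poly}, the operator $\max_{N\le2^D}|S_Nf|$ has weak $(1,1)$ norm $O(D^{a_0})$. The Borel--Cantelli lemma along $D=2^j$ gives $\alpha\le a_0$.

\smallskip
We turn to (iv). Let $R(x,y)=P(x,x-y)$. If $\partial_x\partial_yR\equiv0$, the claim is the sparse bound for $H_*$. Otherwise, $N(I)$ grows by a factor of at least $4$ from child to parent, and the maximal dyadic $I$ with $N(I)\le2^D$ partition the line. Fix one of these. Rescale $3I$ to $[0,1]$, and discard the terms of $R$ which depend on only one variable. The remaining coefficients are $O(2^D)$. By Lemma~\ref{l:poly}, the scales at most $|I|$ contribute an operator with $(1,1)$ sparse norm $O(D^{a_0})$.

The other scales contribute at most $CMf+\sum_{N(I)>2^D}|T_If|$. Interpolating \eqref{e:RS} with the trivial $L^1\to L^\infty$ bound,
\[
\langle|T_If|,|g|\rangle\lesssim N(I)^{-2\eta/r'}|I|\avg f_{3I,r}\avg g_{3I,r}.
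\]
The intervals with $2^s<N(I)\le2^{s+1}$ are disjoint. So this part has $(r,r)$ sparse norm $O(\sum_{s\ge D}2^{-2\eta s/r'})$. Take $D\approx r'\log^2(2r')$ to obtain (iv).

\smallskip
It remains to prove (ii). Set $U_Df=\sup_P\max_{1\le s_0\le D}|\sum_{s=s_0}^DT_{P,s}f|$. Then
\begin{equation}\label{e:W}
\mathcal W_df\lesssim Mf+H_*f+U_Df+\sum_{s>D}\sup_P|T_{P,s}f|.
\end{equation}
We claim that $U_D$ has weak $(1,1)$ norm $O(D^{a_0})$. Define $U_{D,m}$ by restricting to $mD\le k(P)<(m+1)D$. Its kernels are supported in $|y|\le2^{(m+2)D}$. When an interval of three times this length is rescaled to $[0,1]$, the polynomial $y\mapsto P(x-y)$ has coefficients $O(2^{2dD})$. By Lemma~\ref{l:poly}, each $U_{D,m}$ satisfies the claimed bound.

Make a Calder\'on--Zygmund decomposition $f=g+\sum b_I$. The function $g$ is handled by \eqref{e:SW}. Fix $m$ and $x\notin\bigcup3I$. Intervals with $|I|\ge2^{(m+2)D}$ do not contribute to $U_{D,m}$. The kernel at scale $2^k$ has derivative $O(2^{dD-2k})$. So the intervals with $|I|\le2^{(m-d)D}$ contribute at most a multiple of
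\[
\sum_I\|b_I\|_1\sum_{k:\,2^k\ge2^{dD}|I|}2^{dD-2k}|I|\,\mathbf 1_{\dist(x,I)\le2^k}.
\]
This is independent of $m$, and has integral $O(\|f\|_1)$. Let $b^{m}$ be the sum of the remaining $b_I$. Each $I$ occurs for $O(1)$ values of $m$, so $\sum_m\|b^m\|_1\lesssim\|f\|_1$. Summing the weak type inequalities for $U_{D,m}b^m$ proves the claim.

Now decompose $f$ as in \eqref{e:levels}. For $f^0$, use the $L^2$ bound for $\mathcal W_d$. For $j\ge1$, use \eqref{e:W} with $D=C2^j$, so that the last term has squared $L^2$ norm $O(\|f^j\|_1)$. Then $|\{\mathcal W_df^j>c/j^2\}|\lesssim j^42^{ja_0}\|f^j\|_1$. Sum over $j$.
\end{proof}

\section{Proof of Lemma~\ref{l:lower}}

We may assume that $D$ and $h=h(D)$ are large. Let $B=2^{D+3}$. Take $F$ and $t$ nearly extremal in \eqref{e:h}, and divide $[0,1]$ into $N=\lfloor1/t\rfloor\le2^D$ equal cells. On the $j$th cell, $H^tF$ equals $\sum_{k\ne j}F_k/(j-k)+O(1)$, where $F_k$ is the mean of $F$ on the $k$th cell. By Lemma~\ref{l:net}(a) and convexity, there are $|c_k|\le1$, $v_k\in Z_D$, and integers $|n_j|\le2^D$, for $0\le j,k<N$, with
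\[
\sum_j|A_j|\gtrsim Nh,\qquad A_j:=\sum_{k\ne j}\frac{c_ke(n_jv_k)}{j-k}.
\]
Since $|A_j|\lesssim D$, there is a level $u\gtrsim h$ for which
\begin{equation}\label{e:level}
u\,\#\mathcal J\gtrsim Nh/\log D,\qquad\mathcal J:=\{j:|A_j|\ge u\}.
\end{equation}
We reproduce the sums $A_j$ with each operator. Errors of size $O(1)$ are small compared to $u$.

\subsection{Partial sums}
Let $a>\alpha$. By Stein's theorem on limits of sequences of operators \cite{St61}, $\sup_m|S_mf|/\log^a(2+m)$ is of weak type $(1,1)$. Convolving with de la Vall\'ee Poussin kernels, this extends to measures. Take
\[
\mu=\frac1N\sum_kc_k\delta_{y_k},\qquad y_k=\frac14+\frac k{2N}+\frac{v_k}{8N},\qquad m_j=8N(n_j+B).
\]
Then $e(m_jy_k)=e(n_jv_k)$. For $x\in\frac14+\frac j{2N}+[\frac1{4N},\frac3{8N}]$, formula \eqref{e:Dir} gives
\[
\pi i\,S_{m_j}\mu(x)=e(m_jx)A_j'-e(-m_jx)A_j+O(1),
\]
with $A_j'$ independent of $x$. The main term has modulus at least $|A_j|$ on half of this interval. As $\log m_j\lesssim D$, we get $u\,\#\mathcal J\lesssim ND^a$. Compare with \eqref{e:level}.

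\subsection{Stein's operator}
Here the frequency is tied to $x$, and we need it to be correct for most $x$. Set $L=B^{12}$ and $Q=B^{16}$. We claim that, off a $1$-periodic set of $x$ of density $o(1)$, the points
\begin{equation}\label{e:dense}
(2Q\ell x,2\ell x),\quad1\le\ell\le L,\qquad\text{are $B^{-2}$-dense in }\mathbb T^2.
\end{equation}
Let $\phi\ge0$ be a bump on $\mathbb T^2$ of radius $B^{-2}$, with $\widehat\phi(0)=1$ and $|\widehat\phi(k)|\lesssim(1+|k|/B^2)^{-3}$. The average of any translate of $\phi$ over these points is at least $1-\mathcal E(x)$, where
\[
\mathcal E(x)=\sum_{k\ne0}|\widehat\phi(k)|\,\Bigl|\frac1L\sum_{\ell=1}^Le(2\ell(k_1Q+k_2)x)\Bigr|.
\]
For $0<|k|<Q$ we have $k_1Q+k_2\ne0$. Hence $\int_0^1\mathcal E\lesssim B^4L^{-1/2}+B^6Q^{-1}\lesssim B^{-2}$, proving the claim.

Put $y_k=k+Bv_k/Q$. Since $Bv_k$ is an integer less than $B$, we have modulo $1$
\[
Q\ell(x-y_k)^2\equiv Q\ell x^2-(2Q\ell x)k-(2\ell x)Bv_k+O(B^{-2}).
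\]
Suppose $x\in j+[\frac13,\frac23]$ satisfies \eqref{e:dense}, and choose $\ell$ to approximate $(0,-n_j/B)$. The phase is then $Q\ell x^2+n_jv_k+O(1/B)$, for all $k$. So, for
\[
f=\sum_kc_k\rho^{-1}\mathbf 1_{[y_k,y_k+\rho]},\qquad\rho=B^{-31},
\]
we have $\mathcal C_2f(x)\ge|A_j|-O(1)$. Statement (i), applied to $2f/u$, gives $u\,\#\mathcal J\lesssim ND^a$.

\subsection{A single operator}
Put $x_j=Bj+B/2+n_j$ and $y_k=Bk-v_k/2$. Then
\[
e((x_j-y_k)^2)=\omega_ke(n_jv_k),\qquad\omega_k:=e(y_k^2+Bv_k/2).
\]
With $\rho=B^{-4}$, let $f=B\rho^{-1}\sum_kc_k\overline{\omega_k}\mathbf 1_{[y_k,y_k+\rho]}$. We have $T_{y^2}f=A_j+O(1)$ on $[x_j,x_j+\rho]$. So there is a function $g$, of modulus $B/\rho$ on these intervals and zero elsewhere, with $|\langle T_{y^2}f,g\rangle|\gtrsim BNh$.

Take $r'=D$ and $I_0=[-B,B(N+1)]$. An interval $I$ meeting the supports of both $f$ and $g$ has $|I|\ge B/4$. For it,
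\[
\avg f_{I,r}+\avg g_{I,r}\lesssim(B/\rho)^{1/r'}\avg{\mathbf 1_{I_0}}_{I,r}\lesssim\avg{\mathbf 1_{I_0}}_{I,r}.
\]
Every $(r,r)$ sparse form of $f,g$ is therefore $\lesssim\int(M\mathbf 1_{I_0})^{2/r}\lesssim BN$. Thus (iii) gives $h\lesssim D^a$.

Finally, let $w(x)=\max\{1,(B/\min_j|x-x_j|)^{1-1/D}\}$. The $x_j$ are $3B/4$-separated, so $[w]_{A_1}\lesssim D$. Also $\|f\|_{L^1(w)}\lesssim BN$ and $w([x_j,x_j+\rho])\gtrsim DB$. Hence \eqref{e:A1} gives $u\,\#\mathcal J\lesssim ND^a$. \qed

\section{Proof of Lemma~\ref{l:scales}}

In \eqref{e:h} we may assume $t\le1$. Mollify $F$ at scale $t$, and regard it as a function on a circle of length $10$. Up to a bounded error and a constant factor, this replaces $H^t$ by the conjugation operator $F\mapsto\widetilde F$. Dualize the maximum over $n$, use Lemma~\ref{l:net}(a), and split into positive parts. It suffices to bound
\[
\Lambda=\int_{\mathbb T}\mathsf b(\mu,\widetilde\nu),\qquad
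\mathsf b(\mu,\nu)=\sum_{|n|\le2^D}\sum_{v\in Z_D}\mu_n\nu_v\operatorname{Re}(c\,e(nv)).
\]
Here $|c|=1$, and $\mu_n,\nu_v$ are nonnegative functions with $\sum\mu_n\le1$ and $\sum\nu_v\le1$. Discard those which vanish identically, and extend the others harmonically to the disk.

\subsection{Stopping times}
Let $W_t$ be planar Brownian motion from $0$, with exit time $\zeta$. It\^o's formula and the Cauchy--Riemann equations give
\[
\Lambda=\E\int_0^\zeta\Omega(W_t)\,dt,\qquad
\Omega=\mathsf b(\partial_2\mu,\partial_1\nu)-\mathsf b(\partial_1\mu,\partial_2\nu).
\]
Define the Fisher information
\[
\mathsf i=\sum_n\frac{|\nabla\mu_n|^2}{\mu_n}+\sum_v\frac{|\nabla\nu_v|^2}{\nu_v},\qquad
\mathcal I_t=\int_0^{t\wedge\zeta}\mathsf i(W_s)\,ds.
\]
By Cauchy--Schwarz, $|\Omega|\le\mathsf i$. The function $\sum\mu_n\log\mu_n+\sum\nu_v\log\nu_v$ has Laplacian $\mathsf i$, and takes values in $[-CD,0]$. So $\E\,\mathcal I_\infty\lesssim D$, from any starting point. By the Markov property, $\mathbb P(\mathcal I_\infty>CDk)\le2^{-k}$, and hence $\E(\mathcal I_\infty-J\delta)_+\lesssim1$.

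Let $\sigma_j=\zeta\wedge\inf\{t:\mathcal I_t=j\delta\}$. Then $z_j=W_{\sigma_j}$ is a Markov chain, absorbed on the circle, along which $\mu$ and $\nu$ are martingales. We have
\begin{equation}\label{e:blocks}
|\Lambda|\le C+\sum_{j<J}\E|g(z_j)|,\qquad g(z):=\E_z\int_0^{\sigma_1}\Omega(W_t)\,dt.
\end{equation}
Set $A(z,z')=\mathsf b(\mu(z),\nu(z'))-\mathsf b(\mu(z'),\nu(z))$. For three independent successors $p_0,p_1,p_2$ of $z$ in the chain, put
\[
\Delta(z)=\E\,|A(p_0,p_1)+A(p_1,p_2)+A(p_2,p_0)|.
\]
The Lemma follows from \eqref{e:blocks} and the two estimates
\begin{gather}
|g(z)|\lesssim\delta^{13/12}+\delta^{-5/12}\Delta(z),\label{e:local}\\
\sum_{j<J}\E\,\Delta(z_j)\lesssim h(D,2J).\label{e:tree}
\end{gather}

\subsection{Proof of \eqref{e:local}}
Start $W$ at an interior point $z$. Let $\rho_n$ be the first time that $\mu_n(W_t)=2\mu_n(z)$, and put
\[
X_n=\mu_n(W_{\rho_n\wedge\sigma_1})-\mu_n(z),\qquad\|X\|^2=\sum_nX_n^2/\mu_n(z).
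\]
Define $Y_v$ and $\|Y\|$ from $\nu$ in the same way. In this norm, $X$ is the terminal value of a martingale with quadratic variation at most $2\delta$. So
\[
\E\|X\|^2\le2\delta,\qquad\E\|X\|^4\lesssim\delta^2,\qquad\sum|X_n|\le\|X\|.
\]
The stopped mass $m_t=\sum_n\mu_n(W_t)\mathbf 1_{\rho_n\le t}$ is a submartingale, and
\[
\E\,m_{\sigma_1}=2\sum_n\mu_n(z)\mathbb P(\rho_n\le\sigma_1)\le2\E\|X\|^2\le4\delta.
\]
Consequently, using Doob's inequality for the second estimate,
\begin{equation}\label{e:stop}
\E\sum_n|\mu_n(W_{\sigma_1})-\mu_n(z)-X_n|\lesssim\delta,\qquad
\E\sup_{t\le\sigma_1}m_t^{1/2}\lesssim\delta^{1/2}.
\end{equation}
The same holds for $\nu$.

Let $g'$ be defined as $g(z)$, but with each coordinate dropped from $\Omega$ once it has stopped. The stopped coordinates of $\mu$ contribute at most $m_t^{1/2}\mathsf i$ to $|\Omega|$, and similarly for $\nu$. Since $\mathcal I_{\sigma_1}\le\delta$, we get $|g(z)-g'|\lesssim\delta^{3/2}$.

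Let $\mathsf R$ be the operator on $L^2$ of Wiener space which kills constants, and rotates the integrand of a stochastic integral by a right angle. It is a skew-adjoint contraction, and $g'=\E\,\mathsf b(X,\mathsf RY)$. Consider the finite rank operator with kernel $\mathsf b(X(\omega),Y(\omega'))$. Up to sign, $g'$ is its trace against $\mathsf R$. The symmetric part of the kernel contributes nothing to this trace. So, in terms of Schatten norms,
\[
|g'|\le\|\Theta\|_{S^1},\qquad
\Theta(\omega,\omega'):=\mathsf b(X(\omega),Y(\omega'))-\mathsf b(X(\omega'),Y(\omega)).
\]
The kernel $\mathsf b(X(\omega),Y(\omega'))$ is the composition of the three kernels
\[
X_n(\omega)\mu_n(z)^{-1/2},\qquad\mu_n(z)^{1/2}\operatorname{Re}(c\,e(nv))\,\nu_v(z)^{1/2},\qquad\nu_v(z)^{-1/2}Y_v(\omega').
\]
Their Hilbert--Schmidt norms are at most $\sqrt{2\delta}$, $1$ and $\sqrt{2\delta}$. Hence $\|\Theta\|_{S^{2/3}}\lesssim\delta$. As a function of $(\omega,\omega')$, also $\|\Theta\|_{L^4}\lesssim\delta$. Two applications of H\"older's inequality give
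\[
|g'|\le\|\Theta\|_{S^{2/3}}^{1/2}\|\Theta\|_{L^2}^{1/2}
\lesssim\delta^{1/2}\|\Theta\|_{L^4}^{1/3}\|\Theta\|_{L^1}^{1/6}
\lesssim\delta^{5/6}\|\Theta\|_{L^1}^{1/6}.
\]
Replace $X$ and $Y$ in $\Theta$ by the unstopped increments. By \eqref{e:stop} and the independence of $\omega,\omega'$, this changes $\Theta$ by $O(\delta^{3/2})$ in $L^1$. The resulting kernel is the expectation over $p_2$ of $A(p_0,p_1)+A(p_1,p_2)+A(p_2,p_0)$. Therefore
\[
|g'|\lesssim\delta^{5/6}(\delta^{3/2}+\Delta(z))^{1/6}\le\delta^{13/12}(1+\delta^{-3/2}\Delta(z)),
\]
which proves \eqref{e:local}.

\subsection{Proof of \eqref{e:tree}}
We attach random points of the disk to the triadic subintervals of $[0,1)$. Attach $0$ to $[0,1)$. If $z$ is attached to $I$, sample three independent successors of $z$. Order them so that $A(p_0,p_1)+A(p_1,p_2)+A(p_2,p_0)\ge0$, and then apply a uniformly random cyclic permutation. Attach the resulting $p_0,p_1,p_2$ to the thirds of $I$, from left to right. Each $p_i$ has the law of a successor of $z$, and
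\[
\E\,A(p_0,p_1)=\E\,A(p_1,p_2)=\E\,A(p_2,p_0)=\Delta(z)/3.
\]
Continue independently in the three thirds, for $J$ generations in all. Let $z(x)$ be the last point attached above $x$.

Suppose $x$ and $y$ lie in different thirds of an interval of generation $j<J$. By the martingale property and conditional independence, $\E\,A(z(x),z(y))$ equals the expected value of $A$ at the points attached to these thirds. Let $\kappa_i=\int_0^1\int_0^1(i+x-y)^{-1}\,dx\,dy$, so that $\kappa_1>\kappa_2$. Summing over the three pairs of thirds and the $3^j$ intervals,
\[
\E\iint_{0<y<x<1}\frac{A(z(x),z(y))}{x-y}\,dx\,dy=-\frac{2\kappa_1-\kappa_2}9\sum_{j<J}\E\,\Delta(z_j).
\]
The numerator vanishes when $x,y$ lie in the same interval of generation $J$. So the region $x-y\le3^{-J}$ contributes $O(1)$. The rest of the integral is
\[
\int_0^1\mathsf b\bigl(\mu(z(x)),H^{3^{-J}}(\nu\circ z)(x)\bigr)\,dx.
\]
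Its modulus is at most $h(D,2J)$, by \eqref{e:h} with $F(y)(n)=\sum_v\nu_v(z(y))e(nv)$. This proves \eqref{e:tree}. \qed

\section{Proof of Lemma~\ref{l:carleson}}

We may assume that $D$ is large. Set
\[
\lambda=\epsilon^{-1},\qquad L=\epsilon^{-6},\qquad G=\{Mf\le\lambda\}.
\]
The set $G$ is closed, and its complement has measure $O(\epsilon)$. We use three elementary estimates:
\begin{gather}
|H^tf_\xi(x)-H^tf_\xi(x')|\lesssim Mf(x),\qquad|x-x'|\le t,\label{e:E1}\\
|H_tf_\xi(x)|\le|H_tf_{\xi'}(x)|+C\log(2+t|\xi-\xi'|)Mf(x),\label{e:E2}\\
|H^tf_\xi(x)|\lesssim Mf(x)+\sup_{|\zeta-\xi|\le1/t}|\Pi_\zeta f(x)-\Pi_\xi f(x)|.\label{e:E3}
\end{gather}
The first two follow by comparing kernels. For the third, take a smooth $\widehat\chi$ supported in $[-1,1]$, with $\widehat\chi(0)=1$. Then $H^tf_\xi=H(\chi_t*f_\xi)+O(Mf)$. The multiplier $\operatorname{sgn}(\zeta-\xi)\widehat\chi(t(\zeta-\xi))$ has bounded variation, and one integrates by parts against $d\Pi_\zeta f(x)$.

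\subsection{Finitely many frequencies}
Let $G'=G\cap[0,1]\cap\{Vf\le2^D\}$. As $\|f\|_2^2\le2^D$, \eqref{e:var} gives $|[0,1]\setminus G'|\lesssim\epsilon$.

Go through the dyadic $I\subset[0,1]$ which meet $G'$, in order of decreasing length. Let $c_I$ be the center of $I$, and $C_1$ a large constant. Choose a maximal set $\Xi_I$ of frequencies with $|H^{|I|}f_\xi(c_I)|\ge C_1\lambda$, at distance more than $2/|I|$ from each other and from those chosen for the ancestors of $I$.

Let $x\in G'$. The intervals $[\xi-1/|I|,\xi+1/|I|]$, for $I\ni x$ and $\xi\in\Xi_I$, are disjoint. By \eqref{e:E1} and \eqref{e:E3}, $\Pi_\zeta f(x)$ oscillates by more than $1$ on each of them. So there are at most $2^{3D}$. Every finite chain of our dyadic intervals has a common point in $G'$, whence
\begin{equation}\label{e:count}
\sum_I|I|\,\#\Xi_I\le2^{3D}.
\end{equation}

Given $x\in G'$ and $\xi$, let $I\ni x$ be the largest dyadic interval for which $\xi$ is within $2/|I|$ of some $\xi'\in\Xi_{I'}$, with $I'\supset I$. By maximality at the parent of $I$, and \eqref{e:E1}, we have $|H^{|I|}f_\xi(x)|\lesssim\lambda$. (This is trivial if $I=[0,1]$. If there is no such $I$, the same argument bounds $Hf_\xi(x)$.) On the smaller scales, \eqref{e:E2} replaces $\xi$ by $\xi'$. Thus
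\begin{equation}\label{e:finite}
\mathcal Cf(x)\lesssim\lambda+\sup\{|H_tf_\xi(x)|:I\ni x,\ \xi\in\Xi_I,\ t\le|I|\},\qquad x\in G'.
\end{equation}

\subsection{Small Fourier coefficients}
Fix $\varphi\ge0$, supported in $[-1,1]$, with $\int\varphi=1$ and $|\varphi^{(k)}|\le C^{k+1}k^{2k}$. Call a triple $(z,s,\xi)$, with $s\in2^{\mathbb Z}$, \emph{large} if $|\varphi_s*f_\xi(z)|\ge\epsilon$. This forces $s+|z|\lesssim1/\epsilon$. Define
\[
Y(x)=\sup\{|H_tf_\xi(x)|:(z,s,\xi)\text{ large},\ |x-z|\le Ls,\ t\le2Ls\}.
\]
We show that, off a subset of $G'$ of measure at most $2^{-D}$,
\begin{equation}\label{e:small}
\mathcal Cf\lesssim D\epsilon+Y\qquad\text{on }G'.
\end{equation}

Fix $I$ and $\xi\in\Xi_I$. As $f$ is smooth, there is $t_0>0$ with $|H_tf_\xi|\le1$ for $t\le2t_0$. Define the $1$-Lipschitz function
\[
\tau(x)=\max\Bigl\{t_0,\ \dist(x,G),\ \sup_{(z,s,\xi)\text{ large}}(Ls-|x-z|)\Bigr\}.
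\]
If $x\in G$ and $t\le2\tau(x)$, then $|H_tf_\xi(x)|\le1+Y(x)$. For the other scales, let $k_{t,t'}$ be a standard smooth truncation of $1/y$, supported in $t\le|y|\le2t'$, and put
\[
Z_{I,\xi}(x)=\mathbf 1_I(x)\sup_{2\tau(x)\le t<t'\le|I|}|k_{t,t'}*f_\xi(x)|.
\]
By \eqref{e:finite}, $\mathcal Cf\lesssim\lambda+Y+\sup Z_{I,\xi}$ on $G'$. We claim that
\begin{equation}\label{e:Z}
\|Z_{I,\xi}\|_q\lesssim q\,\epsilon\,|I|^{1/q},\qquad q\ge2.
\end{equation}
With $q=D$, this and \eqref{e:count} give $\|\sup Z_{I,\xi}\|_D\lesssim D\epsilon$, and \eqref{e:small} follows.

To prove \eqref{e:Z}, we may assume $\tau\le|I|/2$ somewhere on $I$. Since $\tau\ge\dist(\cdot,G)$,
\begin{equation}\label{e:mass}
\int_{|y-z|\le\tau(z)}f(y)\,dy\lesssim\lambda\tau(z),\qquad z\in\mathbb R.
\end{equation}
Choose points $y_i$, $i\in\mathbb Z$, with $y_{i+1}=y_i+\epsilon^2\tau(y_i)$. Let $\theta_i$ be the piecewise linear partition of unity with these nodes. Write
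\[
f_\xi=g+\sum_ib_i,\qquad g=\sum_ia_i\theta_i,\qquad b_i=(f_\xi-a_i)\theta_i,\qquad a_i=\frac{\int f_\xi\theta_i}{\int\theta_i}.
\]
Given $i$, take $s\in2^{\mathbb Z}$ with $2\tau(y_i)<Ls\le4\tau(y_i)$. On the support of $\theta_i$ we have $\tau<Ls$, and so $|\varphi_s*f_\xi|<\epsilon$ there. Mollifying $\theta_i$ at scale $s$ changes it by $O(\epsilon^4)$. By \eqref{e:mass},
\[
|a_i|\lesssim\epsilon+\frac{\epsilon^4\lambda\tau(y_i)}{\epsilon^2\tau(y_i)}\lesssim\epsilon.
\]
So $|g|\lesssim\epsilon$. The contribution of $g$ satisfies \eqref{e:Z}, as $H_*$ has norm $O(q)$ on $L^q$.

Each $b_i$ has mean zero, and $\|b_i\|_1\le2\int f\theta_i$. If $b_i$ contributes to $Z_{I,\xi}(x)$, its support has a point at distance at least $2\tau(x)$ from $x$. Then $\tau(y)\lesssim|x-y|$ on the whole support, which lies in $7I$. So the $b_i$ contribute at most
\[
C\epsilon^2\int_{7I}f(y)\frac{\tau(y)}{(|x-y|+\tau(y))^2}\,dy.
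\]
Integrate this against a function $u\ge0$. The integral in $x$ of $u$ times the fraction is $\lesssim Mu(z)$, for every $z$ with $|z-y|\le\tau(y)/2$. Average over these $z$, and use Fubini's theorem and \eqref{e:mass}. The result is
\[
\lesssim\epsilon^2\lambda\int_{CI}Mu\lesssim q\,\epsilon\,|I|^{1/q}\|u\|_{q'}.
\]
This proves \eqref{e:Z}.

\subsection{Large Fourier coefficients}
It remains to show that $Y\lesssim D\epsilon$ on $G$, off a set of measure $O(\epsilon)$. Put $n=\lceil D\epsilon^{-16}\rceil$. We select large triples $(z_i,s_i,\xi_i)$ one at a time, finishing each scale before passing to the next smaller one. For a set $\mathcal J$ of indices, write
\[
\operatorname{span}\mathcal J=\Bigl\{\sum_{j\in\mathcal J}k_j\xi_j:k_j\in\{-1,0,1\}\Bigr\}.
\]
Given a large triple $(z,s,\xi)$ with $\dist(z,G)\le Ls$, let $\mathcal J(z)$ be the indices selected so far with $|z-z_j|\le2s_j$. The triple may be selected if
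\begin{equation}\label{e:select}
\#\mathcal J(z)\le n\qquad\text{and}\qquad\dist(\xi,\operatorname{span}\mathcal J(z))>n^4/s.
\end{equation}
We claim that at every stage
\begin{equation}\label{e:pack}
\Sigma:=\sum_is_i\lesssim D\epsilon^{-9}.
\end{equation}
In particular, the selection at each scale ends after finitely many steps.

Let $u_i(y)=\varphi((z_i-y)/s_i)\operatorname{Re}(c_ie(-\xi_iy))$, with $|c_i|=1$ chosen so that $\int fu_i\ge\epsilon s_i$. Since $\dist(z_i,G)\le Ls_i$, we have $\int fu_i^2\lesssim\lambda Ls_i=\epsilon^{-7}s_i$. For a small constant $c$, form the Riesz products
\[
R_i=\prod_{j\le i}(1+c\epsilon^8u_j)>0,
\]
and let $R$ be the current one. From $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we get $\int f\log R\gtrsim\epsilon^9\Sigma$.

On the support of $u_i$, the only factors of $R_{i-1}$ which differ from $1$ are the at most $n$ factors in \eqref{e:select}. So $R_{i-1}u_i$ is a sum of at most $2\cdot3^n$ terms. Each is a product of at most $n+1$ bumps, of width at least $s_i$, and an exponential of frequency more than $n^4/s_i$. The $n$th derivative of the product of bumps is at most $(Cn^3/s_i)^n$. Integrating by parts $n$ times,
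\[
\Bigl|\int R_{i-1}u_i\Bigr|\le s_i(C/n)^n\le s_i.
\]
Hence $\int(R-1)\le\Sigma$. As $R=1$ off an interval of length $O(1/\epsilon)$, we have $\int_0^1R\le\Sigma+C/\epsilon$. By Jensen's inequality,
\[
\epsilon^9\Sigma\lesssim\int f\log R\le\log\int fR\le D+\log(\Sigma+C/\epsilon),
\]
and \eqref{e:pack} follows.

Let $J_i=[z_i-3Ls_i,z_i+3Ls_i]$, so that $\sum|J_i|\lesssim D\epsilon^{-15}$. The points lying in more than $n$ of the $J_i$ have measure $O(\epsilon)$, and we discard them. Let $x\in G$ be a remaining point, and let $(z,s,\xi)$ and $t$ be as in the definition of $Y(x)$. Consider $\mathcal J(z)$ once the scale $s$ is finished. Each $j\in\mathcal J(z)$ has $x\in J_j$, so the first condition in \eqref{e:select} holds. The second must then fail: some $\xi'\in\operatorname{span}\mathcal J(z)$ has $|\xi-\xi'|\le n^4/s$. By \eqref{e:E2},
\[
|H_tf_\xi(x)|\le|H_tf_{\xi'}(x)|+C\lambda\log D.
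\]
If $\mathcal J(z)$ is empty, then $\xi'=0$. Otherwise, let $i$ be its last index, and put
\[
\mathcal J_i=\{j\le i:|z_i-z_j|\le4s_j\}\supset\mathcal J(z).
\]
Again $x\in J_j$ for all $j\in\mathcal J_i$, so $\#\mathcal J_i\le n$. Since $t\le2Ls_i$, we conclude that
\[
Y(x)\lesssim\lambda\log D+H_*f(x)+\sup_{i:\,\#\mathcal J_i\le n}Y_i(x),\qquad
Y_i:=\mathbf 1_{G\cap J_i}\max_{\xi'\in\operatorname{span}\mathcal J_i}H_*(f_{\xi'}\mathbf 1_{2J_i}).
\]
The first term is $O(D\epsilon)$, and so is the second, off a set of measure $O(1/(D\epsilon))=O(\epsilon)$.

For $Y_i$, use Lemma~\ref{l:net}(b) with $N=1$ and $v(y)=(-\xi_jy)_{j\in\mathcal J_i}$. Apply \eqref{e:Lq}, rescaled to $2J_i$, to the function $f(y)F_{v(y)}$. This gives
\[
\|Y_i\|_q\lesssim q\,\lambda\,h(Cn\log n,\infty)\,|J_i|^{1/q}.
\]
Take $q=\log D$, and recall that $\sum|J_i|\lesssim D^2$. By the hypothesis on $h(\cdot,\infty)$,
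\[
\bigl\|\sup_iY_i\bigr\|_q\lesssim\lambda(n\log n)^{1-\sigma}\log D\lesssim\epsilon^{-17}D^{1-\sigma}\log^2D\lesssim D\epsilon.
\]
So $\sup_iY_i\lesssim D\epsilon$ off a set of measure $1/D$. With \eqref{e:small}, this completes the proof. \qed

\end{document}
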